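\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{times}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Or}{O}

\begin{document}
\title[Periods of curves of genus six]
{Periods of curves of genus six: a short proof of the theorem of
Artebani and Kond\=o}
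\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the moduli space of non-special curves of
genus six is the complement of the discriminant in an arithmetic
quotient of a domain of type IV. The proof uses neither the uniqueness
theorem of Arbarello and Harris nor Nikulin's classification of
$2$-elementary lattices and of involutions on K3 surfaces.
\end{abstract}
\maketitle

\section*{Introduction}
Call a smooth curve of genus six \emph{special} if it is hyperelliptic,
trigonal, bi-elliptic or a plane quintic. Any other curve of genus six
is a member of $|-2K_Y|$ on a rational surface $Y$ with $K_Y^2=5$, so it
is the branch curve of a K3 double cover of $Y$. Artebani and Kond\=o
\cite[Theorem 1]{AK} showed that the periods of this cover give
birational maps
$$\calP:\calM_6\dashrightarrow \calD/\Gamma,\quad
\calP^*:\calW^2_6\dashrightarrow \calD/\Gamma^*,\quad
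\calP^{**}:\widetilde{\calM}_6\dashrightarrow \calD/\Gamma^{**},$$
and that $\calP$ identifies the locus of non-special curves with the
complement of a divisor $\calH/\Gamma$. The three sources are the coarse
moduli spaces of curves of genus six, of such curves with a $g^2_6$, and
of plane sextics with four ordered nodes. The targets are arithmetic
quotients of a $15$-dimensional domain of type IV. This paper gives a
simpler proof of the whole statement, which is Theorem \ref{main} below.

Besides the Torelli theorem and the surjectivity of the period map, the
proof in \cite{AK} depends on two groups of results. The first consists
of the uniqueness of the Del Pezzo surface through a non-special
canonical curve \cite[5.14]{AH} and the correspondence between its
contractions to $\bbP^2$ and the $g^2_6$'s. The second consists of
Nikulin's theorems on $2$-elementary lattices, on primitive embeddings
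and on fixed curves of involutions (\cite[3.6.2, 1.14.4]{N1},
\cite[4.2.2]{N2}). The later accounts known to us
(\cite{Ma,Go,Zh,Ya}) quote these results or the theorem itself. We keep
the construction of \cite{AK} and the two general theorems on K3
surfaces, and we do without both groups.

In section 1 we replace the first group by one lemma: every $g^2_6$ on
the curve extends to a birational morphism $Y\to\bbP^2$, because a
certain $2\times 3$ matrix of rank one on the curve has rank one on all
of $Y$. The lemma treats all the surfaces $Y$ at once. It gives the
uniqueness of $Y$, and it shows that the branch curves are never
special. The underlying idea, that the quadric cutting out the curve
cannot enter a linear syzygy, is known from the study of canonical ideals
(\cite[\S 6]{Sch}, \cite[\S\S 2, 4]{ABS}); here no resolution has to be
computed. More general extension theorems, obtained by other methods,
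are in \cite{Se} and \cite{Pa}.

In section 2 we replace the second group by three short arguments.
Comparing determinants identifies the invariant lattice with the
pull-back of $\Pic(Y)$. The sign of a rational function then shows that
the fixed curve is connected. Finally, the anti-invariant lattice need
not be computed, since all the covers are deformations of each other. We
also check that the bijection so obtained is an isomorphism of varieties.
This point and the non-speciality of the branch curves are left implicit
in the proof of \cite[Theorem 1]{AK}.\\

\noindent\emph{Notation.} We work over $\bbC$.\\
- $U$ is the hyperbolic plane, $A_1=\langle -2\rangle$, and $E_8$ is
negative definite. We write $M(n)$ for a lattice $M$ with its form
multiplied by $n$. A \emph{root} is a vector of square $-2$.\\
- For an even lattice $M$ we put $A_M=M^*/M$, and
$q_M:A_M\to\bbQ/2\bbZ$ is the discriminant form.\\
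- $W^r_d(C)$ is the variety of line bundles of degree $d$ on $C$ with
$h^0\geq r+1$. In genus six $D\mapsto K_C-D$ identifies $W^2_6(C)$ with
$W^1_4(C)$, and these are non-empty by the existence theorem of
Brill-Noether theory \cite[V, (1.1)]{ACGH}.

\section{Nets of degree six and Del Pezzo pairs}
A \emph{Del Pezzo pair} $(Y,C)$, or simply a \emph{pair}, consists of a
smooth projective rational surface $Y$ with $K_Y^2=5$ and a smooth
connected curve $C\in|-2K_Y|$. The class $L=-K_Y$ is nef, since
$C^2>0$. By adjunction $L|_C=K_C$ and $C$ has genus six. Since
$H^0(K_Y)=H^1(K_Y)=0$, restriction is an isomorphism
\begin{equation}\label{res}
H^0(Y,L)\cong H^0(C,K_C).
\end{equation}
Moreover, for any divisor $N$ on $Y$,
\begin{equation}\label{move}
h^0(N)\geq 2\quad\Longrightarrow\quad L\cdot N\geq 2.
\end{equation}
To see this, replace $N$ by its moving part. Then $N^2\geq0$, and the
Hodge index theorem gives $L\cdot N>0$ and $5N^2\leq (L\cdot N)^2$. So
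$L\cdot N=1$ would force $N^2=0$, whereas
$N^2\equiv L\cdot N \pmod 2$.

\begin{lemma}\label{ext}
Let $(Y,C)$ be a pair, let $D\in W^2_6(C)$ and let $b_1,b_2,b_3$ be
independent sections of $D$. Then the map $(b_1:b_2:b_3)$ extends to a
birational morphism $g:Y\to\bbP^2$, and $D=g^*\calO(1)|_C$.
\end{lemma}
\begin{proof}
Choose independent sections $a_1,a_2$ of $K_C-D$ and, by \eqref{res},
lift $a_ib_j$ to $\ell_{ij}\in H^0(Y,L)$. The three signed $2\times2$
minors of the matrix $(\ell_{ij})$ are sections of $2L$ vanishing on
$C$. Hence they are $c_1s,c_2s,c_3s$, where $s$ is an equation of $C$ and
$c_j\in\bbC$. Expanding the determinant with the first row repeated, we
get
$$(c_1\ell_{11}+c_2\ell_{12}+c_3\ell_{13})\,s=0.$$
The $\ell_{1j}$ are independent, so all $c_j$ vanish and the matrix has
rank one on $Y$.

Removing from each row its common divisor, we can therefore write
$\ell_{ij}=u_iv_j$, where $v_1,v_2,v_3$ span a net without fixed
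components in some class $H$, and $u_1,u_2$ are independent sections of
$L-H$. By \eqref{move} we have $L\cdot H\leq3$.

Put $g=(v_1:v_2:v_3)$. If the image of $g$ were a curve, it would be
rational of degree $k\geq2$. Then $H=kN$ with $h^0(N)\geq2$, and
\eqref{move} would give $L\cdot H\geq4$. So $g$ is dominant and
$H^2=\deg g+\sum m_p^2$, where the $m_p$ are the multiplicities of the
base points. From $5H^2\leq(L\cdot H)^2\leq9$ we get $H^2=1$ and
$L\cdot H=3$. Thus $g$ is a birational morphism. It restricts to
$(b_1:b_2:b_3)$, and the $b_j$ have no common zero because
$H\cdot C=6=\deg D$.
\end{proof}

\begin{proposition}\label{curves}\
\begin{enumerate}[a)]
\item A smooth curve of genus six belongs to a pair if and only if it is
not special.
\item If $(Y,C)$ and $(Y',C')$ are pairs, then every isomorphism
$C\to C'$ extends to an isomorphism $Y\to Y'$.
\end{enumerate}
\end{proposition}
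\begin{proof}
a) If $(Y,C)$ is a pair, then by Lemma \ref{ext} the set $W^2_6(C)$ lies
in the image of $\Pic(Y)\cong\bbZ^5$, so it is countable. A special
curve, on the other hand, has uncountably many $g^1_4$'s: the series
$g^1_3+p$ if it is hyperelliptic or trigonal, the series $g^2_5-p$ if it
is a plane quintic, and the pull-backs of the $g^1_2$'s of the elliptic
curve if it is bi-elliptic.

The converse is classical (cf. \cite[V, Exercises A]{ACGH}). Let $C$ be
non-special. A $g^2_6$ maps $C$ with some degree $m$ onto a plane curve
$\bar C$ of degree $d\geq 2$, where $md\leq6$. Since $C$ has no pencil of
degree $\leq3$, projection from any point of $\bar C$, of multiplicity
$\mu$, gives
$$m(d-\mu)\geq4.$$
Hence $(m,d)$ is $(1,5)$, $(2,3)$ or $(1,6)$. In the first two cases the
inequality says that $\bar C$ is smooth, so $C$ would be special. Thus
$\bar C$ is a sextic birational to $C$, and all its singular points,
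including the infinitely near ones, are double. Blowing up a double point
keeps the curve in $|-2K|$ and lowers its arithmetic genus by one. After
$10-6=4$ steps we have a pair.

b) Choose a net of degree six on $C$ and extend it to $g:Y\to\bbP^2$ by
Lemma \ref{ext}. Factor $g$ into four blow-ups. On each intermediate
surface the image of $C$ lies in $|-2K|$, so each centre is a double
point of this image. Hence $Y$ is the surface obtained by blowing up the
singular points of $g(C)$ until the strict transform is smooth. The same
holds for $Y'$ with the corresponding net on $C'$, which has the same
plane image.
\end{proof}

Let $\Sigma$ be the blow-up of $\bbP^2$ at the four points of the
standard projective frame, and let $e_0,\dots,e_4$ be the classes of a
line and of the exceptional curves. We recall from \cite[\S 8.5]{Do} that
$-K_\Sigma$ is very ample, that the birational morphisms
$\Sigma\to\bbP^2$ are given by the five classes
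$$h_1=e_0,\qquad h_{j+1}=2e_0-(e_1+\dots+e_4)+e_j\quad (1\leq j\leq 4),$$
and that the action on these classes identifies $\Aut(\Sigma)$ with
$S_5$. Let $S_4$ be the stabilizer of $h_1$, and let
$\calU\subset|-2K_\Sigma|$ be the open set of smooth curves.

\begin{lemma}\label{def}
The variety $\calU$ has dimension $15$, and every pair is a limit, in a
smooth family of pairs over a disc, of pairs $(\Sigma,C)$ with
$C\in\calU$.
\end{lemma}
\begin{proof}
For any pair, the sequence
$0\to\calO_Y\to\calO_Y(C)\to\calO_C(2K_C)\to0$ gives $h^0(-2K_Y)=16$ and
$h^1(-2K_Y)=0$. By Lemma \ref{ext}, $Y$ is obtained from $\bbP^2$ by four
blow-ups. Moving the successive centres into general position, we get a
smooth family with $Y_0=Y$ and $Y_t\cong\Sigma$ for $t\neq0$. Since $h^1$
vanishes, the equation of $C$ extends to this family, and it defines a
smooth curve for small $t$.
\end{proof}

There is a unique projectivity taking four ordered points in general
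position to the standard frame. So the sextics in $\widetilde\calM_6$
with no three collinear nodes form an open subset of $\calU$, namely that
of the curves transverse to $e_1,\dots,e_4$. They are dense in
$\widetilde\calM_6$ by the proof of Lemma \ref{def}. Thus $\calU$ is a
birational model of $\widetilde\calM_6$, on which the natural action of
$S_5$ is that of $\Aut(\Sigma)$.

\begin{corollary}\label{models}
The morphisms $\calU/S_5\to\calM_6$ and $\calU/S_4\to\calW^2_6$, given by
$C\mapsto C$ and $C\mapsto(C,h_1|_C)$, are birational.
\end{corollary}
\begin{proof}
The first is injective by Proposition \ref{curves}, and both sides are
irreducible of dimension $15$. The second is injective too: the net cut
by $h_1$ is complete by Clifford's theorem, so $(C,h_1|_C)$ determines
the plane sextic up to a projectivity, which must permute the four
singular points. By Lemma \ref{ext} its image contains every $(C,D)$ with
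$C\in\calU$.

This image is dense because every component of
$\calW^2_6\cong\calW^1_4$ dominates $\calM_6$, by the usual count. Each
component has dimension $\geq15$, being determinantal, and the fibres
over non-special curves are finite. The part over the special curves has
dimension $\leq14$: hyperelliptic curves have $11$ moduli and
$\dim W^1_4=2$, while the others have at most $13$ moduli and
$\dim W^1_4\leq1$ (Martens' theorem, \cite[IV, (5.1)]{ACGH}).
\end{proof}

\section{K3 surfaces associated to Del Pezzo pairs}
\subsection{The double cover}\label{geo}
Given a pair $(Y,C)$, let $\pi:X\to Y$ be the double cover with branch
curve $C$ and let $\sigma$ be its involution. We have $K_X=0$ and
$h^1(\calO_X)=h^1(\calO_Y)+h^1(K_Y)=0$, so $X$ is a K3 surface. Its
$2$-form satisfies $\sigma^*\omega_X=-\omega_X$, since $p_g(Y)=0$. Put
$$S=\Pic(\Sigma)(2)\cong A_1(-1)\oplus A_1^4.$$

\begin{lemma}\label{quot}
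Let $\sigma$ be an involution of a K3 surface $X$ such that
$\sigma^*\omega_X=-\omega_X$ and the invariant lattice
$H^+\subset H^2(X,\bbZ)$ is isometric to $S$. Then
$\pi:X\to Y=X/\sigma$ is the double cover of a pair, and
$H^+=\pi^*\Pic(Y)$.
\end{lemma}
\begin{proof}
The lattice $H^+$ is orthogonal to $\omega_X$ and contains a class of
positive square, so $X$ is projective. Near a fixed point
$\sigma(x,y)=(x,-y)$ in suitable coordinates. Hence $Y$ is smooth, the
fixed locus $R$ is a disjoint union of smooth curves, and
$\pi^*K_Y+R\sim0$ shows that $C=\pi(R)$ lies in $|-2K_Y|$. Taking
invariants we find $q(Y)=p_g(Y)=0$ and $b_2(Y)=5$, so $K_Y^2=5$ by
Noether's formula. In particular $C\neq0$, so $h^0(2K_Y)=0$ and $Y$ is
rational by Castelnuovo's criterion. Now $\Pic(Y)$ is unimodular and
$\pi^*$ doubles the form. The lattices $\pi^*\Pic(Y)\subset H^+$ thus
both have rank $5$ and determinant $2^5$, and they coincide.

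It remains to show that $R$ is connected. A component $R_1$ of $R$ has
its class in $H^+$, so $R_1-\pi^*N=\operatorname{div}(f)$ for a divisor
$N$ on $Y$ and a rational function $f$ on $X$. This divisor is invariant,
hence $\sigma^*f=\pm f$. By the local form of $\sigma$, the order of $f$
has the same parity along all the components of $R$. But $\pi^*N$ has
even multiplicities along $R$, so this order is odd along $R_1$ and even
along any other component. Therefore $R=R_1$.
\end{proof}

\subsection{Lattices}
Let $T=U\oplus U\oplus E_8\oplus A_1^5$, let $r_1,\dots,r_5$ generate the
summands $A_1$, and let $\xi_i$ be the class of $r_i/2$ in
$A_T\cong\bbF_2^5$. The groups in the theorem are $\Gamma=\Or(T)$, the
stabilizer $\Gamma^*$ of $\xi_1$, and the kernel $\Gamma^{**}$ of
$\Gamma\to\Or(q_T)$.

On $\Sigma$ we have $h_i^2=1$ and $h_i\cdot h_j=2$ for $i\neq j$. Hence
the $h_i/2$ form an orthogonal basis of $A_S=\frac12S/S$ with
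$q_S(h_i/2)=1/2$. As in \cite{AK}, we identify $(A_S,-q_S)$ with
$(A_T,q_T)$ by $h_i/2\mapsto\xi_i$. The corresponding overlattice
$$\Lambda=(S\oplus T)+\sum_{i=1}^5\bbZ\,\frac{h_i+r_i}{2}$$
is even and unimodular of signature $(3,19)$, so it is the K3 lattice. It
has an involution $\iota=(1_S,-1_T)$ with eigenlattices $S$ and $T$. The
centralizer $G$ of $\iota$ in $\Or(\Lambda)$ consists of the elements of
$\Or(S)\times\Or(T)$ whose two components agree on $A_S=A_T$. We embed
$S_5=\Aut(\Sigma)$ in $G$ by letting it permute the $r_i$ as it permutes
the $h_i$.

\begin{lemma}\label{lat}
We have $\Or(q_T)=S_5$. Consequently $G$ maps onto $\Or(S)$ and onto
$\Gamma$, and
$$\Gamma=\Gamma^{**}\rtimes S_5,\qquad \Gamma^*=\Gamma^{**}\rtimes S_4.$$
\end{lemma}
\begin{proof}
A sum of $k$ distinct $\xi_i$'s has $q_T=-k/2$. So $q_T$ takes the value
$-1/2$ exactly at $\xi_1,\dots,\xi_5$ and at their sum. Of these six
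elements, only the sum is orthogonal to none of the others. Hence every
isometry permutes the $\xi_i$. It follows that any isometry of $S$ or of
$T$ can be completed to an element of $G$ by an element of $S_5$ acting
on the other lattice.
\end{proof}

\subsection{Period maps}
Put
$$\calD=\{\omega\in\bbP(T\otimes\bbC):(\omega,\omega)=0,\
(\omega,\bar\omega)>0\},$$
and let $\calH\subset\calD$ be the union of the hyperplane sections
$r^\perp$, for $r$ a root of $T$. The quotients of $\calD$ by
$\Gamma,\Gamma^*,\Gamma^{**}$ are normal quasi-projective varieties of
dimension $15$ (Baily-Borel), and $\calH/\Gamma$ is an algebraic divisor.
The quotients are irreducible, since changing the sign of one summand $U$
is an element of $\Gamma^{**}$ that exchanges the two components of
$\calD$.

We use the following general facts on K3 surfaces. See
\cite[Ch. VIII]{BHPV} for the first three and \cite[Theorem 3.10]{Bo} for
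the last.
\begin{itemize}
\item \emph{Torelli theorem.} A Hodge isometry
$H^2(X',\bbZ)\to H^2(X,\bbZ)$ that takes some K\"ahler class to a
K\"ahler class is induced by a unique isomorphism $X\to X'$.
\item \emph{Periods.} Every point of the period domain of $\Lambda$ is
the period of a marked K3 surface. The Kuranishi family of this surface
is universal, and its period map is a local isomorphism.
\item \emph{Chambers.} Consider the classes of positive square in
$H^{1,1}(X,\bbR)$ that are orthogonal to no root of $\Pic(X)$. The
K\"ahler cone is a connected component of this set. The group $W_X$
generated by $-1$ and the reflections in these roots permutes the
components simply transitively.
\item \emph{Borel's theorem.} The period map of an algebraic family over
a smooth base, with values in an arithmetic quotient of $\calD$, is a
morphism.
\end{itemize}

A \emph{marking} of a pair is an isometry $\alpha:H^2(X,\bbZ)\to\Lambda$
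with $\alpha\sigma^*=\iota\alpha$. Its \emph{period} is
$\alpha(\omega_X)\in\calD$. The next statement is a case of the general
theory of K3 surfaces with involution (\cite{N2}, \cite{Yo}; see
\cite[\S 4]{Ma}). The lemmas above reduce it to the standard chamber
argument.

\begin{proposition}\label{periods}
Every pair has a marking, and the period gives a bijection from the set
of isomorphism classes of pairs to $(\calD\setminus\calH)/\Gamma$.
\end{proposition}
\begin{proof}
Let $\omega\in\calD\setminus\calH$. Take a K3 surface $X$ and an
identification $H^2(X,\bbZ)=\Lambda$ with period $\omega$. No root of
$\Pic(X)$ is orthogonal to $S$, so some $x\in S\otimes\bbR$ of positive
square is orthogonal to none of them. After changing the identification
by an element of $W_X$, we may assume that $x$ is K\"ahler. The Hodge
isometry $\iota$ fixes $x$, so it is induced by an involution of $X$. By
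Lemma \ref{quot}, $\omega$ is the period of a marked pair.

In particular some pair has a marking. The covers $z^2=s$, where $s$ runs
over the equations of the curves in $\calU$, form a smooth algebraic
family with connected base. By Lemma \ref{def}, the covers $(X,\sigma)$
of all pairs are therefore deformation equivalent, so every pair has a
marking. Two markings differ by an element of $G$, so the period is well
defined modulo $\Gamma$. It lies outside $\calH$, because an invariant
K\"ahler class is orthogonal to $\alpha^{-1}(T)$ but to no root of
$\Pic(X)$.

Suppose that two pairs have the same period modulo $\Gamma$. By Lemma
\ref{lat} there is a Hodge isometry $\psi:H^2(X',\bbZ)\to H^2(X,\bbZ)$
commuting with the involutions. Let $x$ be the image under $\psi$ of an
invariant K\"ahler class, and let $w$ be the unique element of $W_X$ such
that $w(x)$ is K\"ahler. The element $\sigma^*w\sigma^*$ has the same
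property, so it equals $w$. By the Torelli theorem $w\psi$ is induced by
an isomorphism commuting with the involutions. Hence the pairs are
isomorphic.
\end{proof}

\begin{theorem}[Artebani-Kond\=o]\label{main}
The periods of the double covers in {\rm\ref{geo}} give an
$S_5$-equivariant birational map
$$\calP^{**}:\widetilde\calM_6\dashrightarrow\calD/\Gamma^{**},$$
whose quotients by $S_5$ and by $S_4$ are birational maps
$$\calP:\calM_6\dashrightarrow\calD/\Gamma,\qquad
\calP^*:\calW^2_6\dashrightarrow\calD/\Gamma^*.$$
Moreover $\calP$ restricts to an isomorphism of varieties
$$\calM_6\setminus\{\text{special curves}\}\cong
(\calD\setminus\calH)/\Gamma.$$
\end{theorem}
\begin{proof}
Let $C\in\calU$ and let $\alpha$ be a marking of $(\Sigma,C)$. By Lemma
\ref{quot} we have $\alpha\pi^*\in\Or(S)$, so by Lemma \ref{lat} we can
choose $\alpha$ \emph{normalized}, that is, with $\alpha\pi^*=1_S$. The
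normalized markings form one orbit of $\{1_S\}\times\Gamma^{**}$. Their
periods define a map $\calP^{**}:\calU\to\calD/\Gamma^{**}$, which is a
morphism by Borel's theorem applied to the family $z^2=s$.

An element $\tau\in S_5$ lifts to an isomorphism $\tilde\tau$ between the
covers branched along $C$ and $\tau(C)$. If $\alpha$ is normalized for
$C$, then $\tau\alpha\tilde\tau^*$ is normalized for $\tau(C)$. So
$\calP^{**}$ is equivariant.

If $\calP^{**}(C)=\calP^{**}(C')$, there are normalized markings
$\alpha,\alpha'$ with the same period. The Hodge isometry
$\alpha^{-1}\alpha'$ commutes with the involutions and matches the
pull-backs of $-K_\Sigma$, which are ample. So it is induced by an
isomorphism, which descends to an automorphism of $\Sigma$ taking $C$ to
$C'$. This automorphism is trivial on $\Pic(\Sigma)$, hence is the
identity. Thus $\calP^{**}$ is injective. Its source and target are
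irreducible of dimension $15$, so it is birational, and so are its
quotients by $S_5$ and $S_4$. By Corollary \ref{models} and Lemma
\ref{lat} these quotients are $\calP$ and $\calP^*$.

By Propositions \ref{curves} and \ref{periods}, sending a period to the
branch curve defines an injection
$$\Phi:(\calD\setminus\calH)/\Gamma\longrightarrow\calM_6$$
whose image is the set of non-special curves. We claim that $\Phi$ is
holomorphic. Let $(X,\sigma)$ be the cover of a marked pair with period
$\omega$. By universality $\sigma$ extends to the Kuranishi family of
$X$. It acts on the base as $\iota$, which fixes $\calD$ pointwise. So
over a neighbourhood of $\omega$ in $\calD$ it acts on each fibre, and
induces $\iota$ in cohomology. The fixed curves form a smooth family,
whose moduli map is $\Phi$ by Lemma \ref{quot}. This proves the claim.

On a dense Zariski open set $\Phi$ coincides with $\calP^{-1}$. A
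rational function on a normal variety is regular wherever it is
holomorphic, so $\Phi$ is a morphism. It is injective and birational, and
$\calM_6$ is normal. By Zariski's main theorem $\Phi$ is an open
immersion, which is the last assertion.
\end{proof}

\end{document}
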